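\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry,enumitem,hyperref}
\title{Dense trajectories in the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tp}{tp}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
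\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Rb}{\overline{\bR}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\se}{\subseteq}

\begin{document}

\begin{abstract}
For almost all frequencies, we determine which o-minimal expansions of the real field acquire no new open sets when a dense winding of a torus is added. They are exactly those that define no irrational power function on an arc of the unit circle. We also show that, in a class of nonlinear integrable systems including the geodesic flow on an ellipsoid, almost all dense trajectories generate NIP structures whose definable open sets are semialgebraic. No transcendence conjecture is assumed.
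\end{abstract}

\maketitle

\section{Introduction}

Which trajectories of vector fields can be added to a tame expansion of the real field $\Rb$ without destroying its tameness? For linear vector fields, Miller \cite{Mi11} answers this question when the trajectories are locally closed, and when the underlying o-minimal structure defines arcs of both the sine and the exponential function. The complete trajectories that are not locally closed are linear images of dense windings
\[H_\omega=\{(e^{it},e^{i\omega_1t},\dots,e^{i\omega_mt})\mid t\in\bR\}\se\bS^{m+1},\]
where $\bS\se\bR^2$ is the unit circle.

Sets of this kind became accessible through Hrushovski's predimension method. Building on Poizat \cite{Po01} and on Caycedo and Zilber \cite{CZ14}, Zhang \cite{Zh25} shows that $\Rb$ with a dense family of logarithmic spirals defines only semialgebraic open sets. In \cite{Zh26}, Zhang proves the same for $(\Rb,H_\omega)$. Both results assume a Schanuel property, which holds for generic parameters by Bays, Kirby, and Wilkie \cite{BKW10}. Both rely on the Diophantine geometry of algebraic tori, and concern the pure real field. They leave open what happens over other o-minimal structures, in the presence of locally closed trajectories, and for nonlinear vector fields. We address these three questions.

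A real number $\alpha$ is a \emph{circle exponent} of a structure $\R$ if $\R$ defines the arc $\{(e^{it},e^{i\alpha t})\mid |t|<\epsilon\}$ for some $\epsilon>0$. Our first result is an exact criterion.

\begin{maintheorem}\label{thm:lin}
Let $\R$ be an o-minimal expansion of $\Rb$ in a countable language. There is a countable field $C_0\se\bR$ such that the following hold for all $m\geq1$ and all $\omega\in\bR^m$ algebraically independent over $C_0$.
\begin{enumerate}
\item If all circle exponents of $\R$ are rational, then $(\R,H_\omega)$ is NIP, and every open set definable in it is definable in $\R$.
\item Otherwise $(\R,H_\omega)$ defines an open set that is not definable in $\R$. If $\R$ defines an arc of the sine function, then $(\R,H_\omega)$ defines $\bZ$.
\end{enumerate}
\end{maintheorem}

For $m=1$, only countably many frequencies are excluded. The last assertion of (2) belongs to the situation of \cite{Mi11} and is included for comparison. Part (1) applies to the real exponential field $\bR_{\exp}$.

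The tame structures that arise from complete locally closed trajectories in \cite{Mi11} are reducts of $\bR_{\exp}$, and expansions of $\Rb$ by one spiral $S_\beta=\{e^{(1+i\beta)t}\mid t\in\bR\}$ with $\beta\neq0$. Dense trajectories with generic frequencies can be added to each of them.

\begin{maintheorem}\label{thm:mix}
Let $\N$ be $(\Rb,S_\beta)$, or a reduct of $\bR_{\exp}$ in a countable language that expands $\Rb$. There is a countable field $C_0$ such that, whenever $\omega$ is algebraically independent over $C_0$, the expansion of $\N$ by all $H_\nu$ with $\nu$ a tuple from $\bQ(\omega)$ defines no new open sets.
\end{maintheorem}

We turn to nonlinear vector fields. Many classical integrable systems move along straight lines on the fibers of a family of abelian varieties. Let $S$ be a smooth, geometrically irreducible variety over $\bR$. Let $\A\to S$ be a non-isotrivial projective abelian scheme of relative dimension $g\geq2$, whose geometric generic fiber has endomorphism ring $\bZ$. Let $\xi$ be a nowhere vanishing algebraic section of its Lie algebra. For $b\in S(\bR)$, let $A_b$ be the identity component of $\A_b(\bR)$, and put $T_b=\exp(\bR\xi_b)$. The trajectories of $\xi$ in $\A_b(\bR)$ are the cosets of $T_b$.

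\begin{maintheorem}\label{thm:int}
There is a null set in $S(\bR)$, countable if $\dim S=1$, such that for every $b$ outside it the following holds. If $T_b$ is dense in $A_b$, then $(\Rb,T_b)$ is NIP and its definable open sets are semialgebraic.
\end{maintheorem}

In particular, this holds for almost every non-closed geodesic on an ellipsoid with three distinct axes (Corollary \ref{cor:ell}). We know of no earlier tameness theorem for such trajectories.

The proofs have two main ingredients. The first is an Ax--Schanuel theorem over an arbitrary o-minimal structure (Theorem \ref{thm:ax}), modeled on Ax's work on analytic subgroups \cite{Ax72}. The second is a criterion for tameness (Theorem \ref{thm:tame}) whose only arithmetic input is a lower bound for a predimension. We do not axiomatize our structures. We work in a saturated extension of a structure that also defines $\bZ$ and the logarithm, and use these to build a back-and-forth system for the tame reduct. The two-sorted language and the predimensions are those of Zilber \cite{Zi03}, Poizat \cite{Po01}, and Zhang \cite{Zh25,Zh26}. The use of density and transversality to solve equations follows \cite{CZ14,Ga21,Zh25}.

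Two questions remain open. We do not remove the Schanuel hypothesis of \cite{Zh26} for the excluded frequencies, which include all algebraic ones. And when $\R$ has an irrational circle exponent but defines no arc of the sine, we do not determine all the open sets definable in $(\R,H_\omega)$.

Section \ref{s:pre} collects the results we quote, and Section \ref{s:ax} proves the Ax--Schanuel theorem. Section \ref{s:con} introduces the predimension. Section \ref{s:bf} builds the back-and-forth system, from which Section \ref{s:tame} derives tameness. Section \ref{s:mod} proves Theorems \ref{thm:lin}--\ref{thm:int}.

\subsection*{Notations}
Definability allows parameters. For an o-minimal structure $\R$, we write $\dcl_\R$ for definable closure and $\rk_\R$ for its dimension function. We write $\ld_K(\bx/X)$ for the dimension of the $K$-span of $\bx$ modulo the $K$-span of $X$. Commutative groups other than $\bS$ and $\bR_{>0}$ are written additively, so an integer matrix $M$ acts on a tuple by $\bx\mapsto M\bx$. A tuple is \emph{bounded} if its coordinates are bounded by a natural number.

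\section{Preliminaries}\label{s:pre}

\subsection{Loci and logarithms}

We use the basic theory of o-minimal fields \cite{Dr98}. The \emph{$\R$-locus} of $\ba$ over $C$ is a twice continuously differentiable $C$-definable cell of dimension $\rk_\R(\ba/C)$ containing $\ba$. Only its germ at $\ba$ matters. Every $C$-definable set containing $\ba$ contains this germ. A $C$-definable map $h$ is continuously differentiable on the locus near $\ba$, with derivative of rank $\rk_\R(h(\ba)/C)$. In particular, $h$ is constant on the germ if and only if $h(\ba)\se\dcl_\R(C)$.

By a \emph{Nash group} we mean a commutative semialgebraic group $G$ that is an analytic submanifold of some $\bR^N$ with analytic operations. Translations identify its tangent spaces, semialgebraically, with its Lie algebra $\fg$. The local inverses of $\exp:\fg\to G$ are primitives of closed semialgebraic $1$-forms. Speissegger's theorem on the Pfaffian closure therefore gives the following.

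\begin{fact}[\cite{Sp99}]\label{f:pf}
If $\R$ is an o-minimal expansion of $\Rb$, then so is its expansion by the restrictions of $\exp:\fg\to G$ to the boxes $[-n,n]^{\dim G}$.
\end{fact}

\subsection{Bases}

The following notion lets us treat o-minimal structures and spirals together.

\begin{definition}
A \emph{base} is a structure $\N=(\R,E)$ such that $\R$ is an o-minimal expansion of $\Rb$ in a countable language, $E\se\bR$ is countable, and every formula of $\N$ is equivalent to one of the form $\exists\by\in E^m\,\phi(\bx,\by)$ with $\phi$ a formula of $\R$.
\end{definition}

Taking $E=\emptyset$, every such $\R$ is a base.

\begin{fact}[{\cite[Section 8.6]{Mi05}}]\label{f:qe}
Let $\R$ be a reduct of $\bR_{\mathrm{an}}$ expanding $\Rb$, with a constant $\rho>1$. Then $(\R,\rho^\bZ)$ eliminates quantifiers after adding the $\emptyset$-definable functions and relations of $\R$ and the function $x\mapsto\max(\rho^\bZ\cap(0,x])$.
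\end{fact}

Introducing a variable for each value of the last function shows that $(\R,\rho^\bZ)$ is a base when the language is countable.

\begin{lemma}\label{l:open}
Work in a sufficiently saturated extension of a base $\N$. If $F$ is small and $\rk_\R(\bu/F)=\rk_\R(\bu/F\cup E)$, then all points near $\bu$ in its $\R$-locus over $F$ realize $\tp_\N(\bu/F)$.
\end{lemma}
\begin{proof}
Take a formula $\exists\by\in E^m\,\phi(\bx,\by)$ in the type, and a witness $\by$ for $\bu$. The loci of $\bu$ over $F$ and over $F\by$ have the same germ, so $\phi(\bx,\by)$ holds on a neighborhood of $\bu$ in the locus. By saturation, one neighborhood works for all formulas.
\end{proof}

\subsection{Abelian schemes}

Only the proof of Theorem \ref{thm:int} uses the next result.

\begin{fact}[Gao]\label{f:gao}
Let $\A\to S$ be as in the introduction. Let $D\se S(\bC)$ be a polydisc, $\Omega$ a $g\times2g$ period matrix over $D$, and $x_1,\dots,x_n$ holomorphic sections of the Lie algebra over $D$. If the sections $h_j=\exp x_j$ are $\bZ$-linearly independent, then
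\[\trd_\bC\,\bC(S)(\Omega,\bx,\bh)\geq gn.\]
\end{fact}

This is a weak form of \cite[Theorem 1.1]{Gao20}, which bounds the left side from below by the dimension of the bi-algebraic closure of $\bh$ in the universal abelian variety. By \cite{Gao17}, that closure is a translate of an abelian subscheme by a torsion section and a constant section. Under our hypotheses there is no constant part, and every proper abelian subscheme of the $n$-th fiber power of $\A$ satisfies a non-trivial integer relation. So the closure has relative dimension $gn$.

\section{Ax--Schanuel over o-minimal structures}\label{s:ax}

\subsection{Local subgroups}

Let $G$ be a Nash group that is $\emptyset$-definable in an o-minimal expansion $\R$ of $\Rb$, and let $\cS$ be the expansion of $\R$ from Fact \ref{f:pf}. We work in a model of the theory of $\cS$. A linear subspace $L\se\fg$ is \emph{realized in $\R$} if some $\R$-definable set agrees, near the identity, with the exponential of a small ball in $L$.

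\begin{proposition}\label{p:ax}
Let $C$ be $\dcl_\cS$-closed, let $\fh\se\fg$ be a subspace defined over $C$, and let $w\in\fh+\fg(C)$ be bounded. Let $Y$ be the $\R$-locus of $p=\exp w$ over $C$. Let $L$ be the span of the spaces $T_qY$ for $q$ in a sufficiently small neighborhood of $p$. Then $L$ is realized in $\R$, and
\[T_pY+\fh=L+\fh.\]
\end{proposition}
\begin{proof}
The branch of the logarithm with $\log p=w$ induces a map $\Phi:Y\to\fg/\fh$ near $p$. It is $\cS$-definable over $C$, and $\Phi(p)$ is defined over $C$. The image of $d_q\Phi$ is $\tau(q)/\fh$, where $\tau(q)=T_qY+\fh$.

The map $\tau$ is $\R$-definable over $C$, so $\dim\tau(q)$ is constant near $p$. By the constant rank theorem, $\tau$ is locally constant on the fiber of $\Phi$ through $p$. This fiber contains the germ of the $\cS$-locus of $p$ over $C$. Hence $\tau(p)$ is defined over $C$. Now $\tau(q)=\tau(p)$ is an $\R$-definable condition on $q$ over $C$, so it holds near $p$ in $Y$. This proves the equality.

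Shrink $Y$ to a small definably connected neighborhood of $p$. Then $\log Y\se w+L$. Choose $q_1,\dots,q_r\in Y$ whose tangent spaces span $L$. The $\R$-definable map $(y_1,\dots,y_r)\mapsto\sum_j(y_j-q_j)$ sends a neighborhood of $(q_1,\dots,q_r)$ in $Y^r$ into the exponential of a small ball in $L$, and is a submersion there. Its image realizes $L$.
\end{proof}

Note that a homomorphism from $G$ to another Nash group, semialgebraic over $C$, has derivative vanishing on $L$ if and only if its value at $p$ is defined over $C$.

\subsection{Rigid groups}

Let $A$ be a compact connected Nash group of dimension $g\geq1$, $\emptyset$-definable in $\R$, with Lie algebra $V$. Let $\cS$ be the corresponding expansion of $\R$.

\begin{definition}
The group $A$ is \emph{rigid in $\R$} if, for all $k$ and $n$, every subspace of the Lie algebra of $\bR^k\times A^n$ that is realized in $\R$ has the form $L_1\times(B\otimes V)$, with $L_1\se\bR^k$ and $B$ a subspace of $\bQ^n$.
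\end{definition}

Rigidity passes to elementary extensions. Indeed, the subspaces realized by instances of one formula form an $\cS$-definable family. The set of their second factors is definable and countable, hence finite.

\begin{theorem}[Ax--Schanuel]\label{thm:ax}
Suppose $A$ is rigid in $\R$. Let $C$ be a $\dcl_\cS$-closed subset of a model of the theory of $\cS$, and let $\bx\in V^n$ be bounded. Then
\[\rk_\R(\bx,\exp\bx/C)\geq g\ld_\bQ(\bx/V(C))+\rk_\cS(\bx/C).\]
\end{theorem}
\begin{proof}
We may assume that $\bx$ is $\bQ$-linearly independent modulo $V(C)$. Apply Proposition \ref{p:ax} to $G=V^n\times A^n$, the diagonal $\fh\se V^n\times V^n$, and $w=(\bx,\bx)$. Write $L=L_1\times(B\otimes V)$. If a non-zero $\bm\in\bZ^n$ annihilates $B$, then $\exp(\bm\cdot\bx)\in A(C)$, and so $\bm\cdot\bx\in V(C)$. This is excluded, so $B=\bQ^n$ and $T_pY+\fh=\fg$. The tangent space of the $\cS$-locus of $p$ lies in $T_pY\cap\fh$. Therefore
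\[\dim Y=gn+\dim(T_pY\cap\fh)\geq gn+\rk_\cS(\bx/C).\qedhere\]
\end{proof}

\subsection{Examples}

\begin{lemma}\label{l:rigid}
\begin{enumerate}
\item If all circle exponents of $\R$ are rational, then $\bS$ is rigid in $\R$.
\item If a real abelian variety has endomorphism ring $\bZ$ over $\bC$, then the identity component of its group of real points is rigid in $\Rb$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write a realized subspace as the graph of a linear map from some of the coordinates to the others. Each matrix entry gives a definable local homomorphism between two one-dimensional factors. Between two circles, the entry is a circle exponent, hence rational. Between a line and a circle, a non-zero entry would define $t\mapsto e^{it}$ near $0$, making every real a circle exponent. So these entries vanish.

(2) The Zariski closure of a semialgebraic local subgroup is a connected algebraic subgroup of the same dimension. A connected algebraic subgroup of the product of a vector group and an abelian variety is a product of subgroups. The abelian subvarieties of a power of our variety have Lie algebras of the form $B\otimes V_\bC$.
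\end{proof}

For $\beta\neq0$, put $\rho=e^{2\pi/|\beta|}$. Let $\R_\beta$ be the expansion of $\Rb$ by the constant $\rho$ and the restriction of $x\mapsto x^{i\beta}$ to $[1,\rho]$. Then $(\Rb,S_\beta)$ and the base $(\R_\beta,\rho^\bZ)$ have the same definable sets. The next lemma is in the spirit of Bianconi's undefinability results \cite{Bi97}.

\begin{lemma}\label{l:ex}
All circle exponents of $\bR_{\exp}$ and of $\R_\beta$ are rational.
\end{lemma}
\begin{proof}
Let $\Delta(z)=(z,e^z)$ in the first case, and $\Delta(z)=(e^z,e^{i\beta z})$ in the second. Suppose that a short arc $\Gamma=\{(e^{it},e^{i\alpha t})\mid|t|<\epsilon\}$ is definable, with $\alpha$ irrational. Both structures are model complete \cite{Wi96,Gab96}. So there is a semialgebraic set $W$ such that $\bu\in\Gamma$ if and only if $(\bu,\Delta(\bz))\in W$ for some $\bz\in\bR^n$.

Let $G$ be the ambient product of copies of $\bR$, $\bR_{>0}$, and $\bS$. Let $\fh$ be the Lie algebra of the group of all points $(e^{it},e^{i\alpha t},\Delta(\bz))$. Take a countable $C$, closed as in Proposition \ref{p:ax}, containing all parameters. Choose such a point $p\in W$ with $|t|<\epsilon$ and $t\notin C$, and apply the proposition with $\R=\Rb$. As in Lemma \ref{l:rigid}(1), $L$ is a product of three subspaces, one for each kind of factor. Those for $\bR_{>0}$ and $\bS$ are rational; call them $L_{\mathrm m}$ and $L_{\mathrm c}$. Since $t\notin C$ and $\alpha\notin\bQ$, the space $L_{\mathrm c}$ projects onto the first two coordinates.

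We claim that $v=(0,1,0,\dots,0)$ lies in $L+\fh$. In the first case $v\in L_{\mathrm c}$. In the second, take $(0,1,\zeta)\in L_{\mathrm c}$. If $\bm\in\bZ^n$ annihilates $L_{\mathrm m}$, then $\bm\cdot\bz\in C$. Then $e^{i\beta\bm\cdot\bz}$ is defined over $C$, and so $\bm\cdot\zeta=0$. Thus $\zeta\in L_{\mathrm m}$. Adding $\zeta/\beta\in L_{\mathrm m}$ to $(0,1,\zeta)$ gives an element of $L\cap(v+\fh)$, proving the claim.

Near $p$, the map $\Phi$ is a submersion from $Y$ to $(L+\fh)/\fh$. Hence there are points $q\in Y\se W$ arbitrarily near $p$ with $\log q\in sv+\fh$ for some small $s\neq0$. Such a point has the form $(\bu,\Delta(\bz'))$ with $\bu\notin\Gamma$, a contradiction.
\end{proof}

\section{Construction}\label{s:con}

\subsection{Setup}

Until the end of Section \ref{s:tame}, we fix
\begin{itemize}
\item a base $\N=(\R,E)$,
\item a group $A$ of dimension $g$ that is $\emptyset$-definable and rigid in $\R$, with Lie algebra $V$,
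\item a line $L_0\se V$ such that $\exp L_0$ is dense in $A$, and
\item a countable field $K\se\bR$, with $K=\bQ$ if $g>1$.
\end{itemize}
Let $\N^+$ be the two-sorted structure consisting of $\N$, the $K$-vector space $V$ with a predicate for $L_0$, and the map $\exp:V\to A$. Neither the coordinates nor an order on $V$ belong to its language.

Take a monster model of the structure $(\cS,\bZ,E,\exp)$ with constants for all reals, such that its reducts are also monster models. Write $R$ for its universe and $Z$ for its integers, and keep the symbols $E,A,V,L_0$ for their extensions. Every vector is bounded modulo $\ker(\exp)$. Hence Theorem \ref{thm:ax} holds for all $\bx\in V^n$ when $Z\se C$.

For $F\se R$, abbreviate $\rk(\bu/F)=\rk_\R(\bu/F\cup E)$. This rank is preserved by $\N$-elementary maps. For $\bx\in V^n$ and $X\se V$, put
\[\lambda(\bx/X)=\ld_K(\bx/X)+(g-1)\ld_K(\bx/X\cup L_0).\]
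This is the dimension of a linear locus. Suppose $X$ is a $K$-subspace, and let
\begin{gather*}
N_1=\{\kappa\in K^n\mid\kappa\cdot\bx\in X\},\qquad N_2=\{\kappa\in K^n\mid\kappa\cdot\bx\in X+L_0\},\\
L(\bx/X)=\{\by\in V^n\mid\kappa\cdot\by=0\text{ for }\kappa\in N_1,\ \kappa\cdot\by\in L_0\text{ for }\kappa\in N_2\}.
\end{gather*}

\begin{lemma}\label{l:lin}
The $R$-linear space $L(\bx/X)$ is defined over $\bR$ and has dimension $\lambda(\bx/X)$. For an integer matrix $M$, we have $ML(\bx/X)=L(M\bx/X)$. If $\bx$ is $\bQ$-linearly independent modulo $X$, then $\exp L(\bx/X)$ is dense in $A^n$.
\end{lemma}
\begin{proof}
The first two assertions follow from $L(\bx/X)=N_1^\perp\otimes L_0+N_2^\perp\otimes V$. For the last, we have $N_1\cap\bQ^n=0$. If $g=1$, then $L(\bx/X)$ lies in no rational hyperplane, and Kronecker's theorem applies. If $K=\bQ$, then $L(\bx/X)\supseteq L_0^n$.
\end{proof}

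\subsection{Strong pairs}

A \emph{pair} $\X=(X,F)$ consists of a $\bQ$-subspace $X\se V$ and a set $F\se R$ containing the coordinates of all points of $\exp X$. For a finite tuple $\bx$ from $V$, define
\[\delta(\bx/\X)=\lambda(\bx/X)+\rk(\exp\bx/F)-g\ld_\bQ(\bx/X).\]
This depends only on $X+\bQ\bx$. Let $\X\bx$ be the least pair containing $\X$ and $\bx$. Then
\[\delta(\bx\by/\X)=\delta(\bx/\X)+\delta(\by/\X\bx).\]
We call $\X$ \emph{strong} if $\delta(\bx/\X)\geq0$ for all $\bx$. Write $\delta(\bx)$ for the predimension over the least pair. Until the end of Section \ref{s:tame}, we assume:
\begin{equation}\tag{SP}\label{SP}
\delta(\bx)\text{ is bounded below on the finite tuples of the monster model.}
\end{equation}

\begin{lemma}\label{l:str}
\begin{enumerate}
\item If $\X$ is strong and $\X\se\Y$, then $\delta(\bx/\X)\geq\delta(\bx/\Y)$.
\item If $\X$ is strong and $\delta(\bx/\X)=0$, then $\X\bx$ is strong. Directed unions of strong pairs are strong.
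\item If $\X$ is strong, then $\delta(\bx/\X)=0$ for all $\bx$ in the $K$-span of $X$.
\item Every small set is contained in a small strong pair $(X,F)$ with $X$ a $K$-subspace.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\by$ span the intersection of $X+\bQ\bx$ with the vector part of $\Y$, modulo $X$. Then $\delta(\bx/\X)\geq\delta(\bx/\X\by)\geq\delta(\bx/\Y)$. The second inequality holds because the term $\ld_\bQ$ is unchanged and the other terms can only decrease.

(2) Use additivity and the finite character of the dimensions.

(3) Here $\lambda(\bx/X)=0$ and $\rk(\exp\bx/F)\leq g\ld_\bQ(\bx/X)$.

(4) If $\delta(-/\X)$ is bounded below, then $\X\bx$ is strong for any minimizing $\bx$. Boundedness below survives the addition of one element of either sort. Start from \eqref{SP}, add the given elements one at a time, take unions, and finish with (2) and (3).
\end{proof}

\subsection{Generic elements}

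For a small strong pair $\X$, let $P_\X$ be the $\dcl_\cS$-closure of $Z\cup E\cup K\cup F$, the coordinates of the vectors in $X$, and those of a real vector spanning $L_0$. A tuple from $R$ is \emph{generic over $\X$} if it is $\dcl_\cS$-independent over $P_\X$.

\begin{lemma}\label{l:gen}
The tuples generic over $\X$ are dense in $R^r$. If $\ba$ is one of them, then $(X,F\cup\ba)$ is strong.
\end{lemma}
\begin{proof}
In the standard model, the image of $\bZ^m\times E^m$ under finitely many functions is countable, so it contains no interval. By transfer and saturation, the $\dcl_\cS$-closure of $Z\cup E$ and any small set contains no interval. Density follows, one coordinate at a time.

Put $P=P_\X$ and $\mathcal P=(V(P),P)$. Any tuple $\bx$ lies in a $P$-definable coset of $L(\bx/V(P))$, so $\rk_\R(\bx/P)\leq\lambda(\bx/V(P))$. Lemma \ref{l:str}(1) and Theorem \ref{thm:ax} give
\[\delta(\bx/\X)\geq\delta(\bx/\mathcal P)\geq\rk_\cS(\bx/P).\]
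Adding $\ba$ to $F$ lowers $\delta(\bx/\X)$ by
\[r-\rk(\ba/F\cup\exp\bx)\leq r-\rk_\cS(\ba/P\cup\bx)\leq\rk_\cS(\bx/P).\qedhere\]
\end{proof}

\section{Back and forth}\label{s:bf}

\subsection{Existential closedness}

\begin{lemma}\label{l:ec}
Let $L\se V^n$ be a linear subspace defined over $\bR$ with $\exp L$ dense, and let $L'$ be a coset of $L$. Let $Y\se A^n$ be an $\R$-definable $C^1$ submanifold, and let $q\in Y$ satisfy $T_qY+L=V^n$. For every neighborhood $O$ of $q$ in $Y$, there is $\bz\in L'$ with $\exp\bz\in O$ that avoids any finitely many given proper affine subspaces of $L'$.
\end{lemma}
\begin{proof}
By transfer, it suffices to argue in the standard model. Let $B$ be the unit ball of $L$. By transversality, $O-\exp B$ contains a non-empty open set $O'\se A^n$. By density and compactness, there is $r$ such that every ball of radius $r$ in $L'$ meets $\exp^{-1}(O')$. Choose such a ball at distance greater than $1$ from the given subspaces, and a point $\bz_1$ in it with $\exp\bz_1\in O'$. Some $\bz\in\bz_1+B$ is as required.
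\end{proof}

\subsection{Extending partial isomorphisms}

Let $\F$ be the set of bijections $f:(X,F)\to(X',F')$ between small strong pairs such that
\begin{itemize}
\item $X$ and $X'$ are $K$-subspaces, $f|_X$ is $K$-linear, and $f(X\cap L_0)=X'\cap L_0$;
\item $f|_F$ is $\N$-elementary, and $f(\exp x)=\exp f(x)$ for $x\in X$.
\end{itemize}
Elements of $\dcl_\R(F\cup E)$ can be added to the domain of $f\in\F$ freely. We extend the $\N$-elementary map in any way, and no predimension changes.

\begin{lemma}\label{l:pre}
Let $f:\X\to\X'$ belong to $\F$. If $\delta(\bx/\X)=0$, then $f$ extends in $\F$ to a map defined on $\bx$.
\end{lemma}
\begin{proof}
Put $X_1=X+K\bx$. After adding a small subset of $E$ to $F$, we have $\rk_\R(\bu/F)=\rk(\bu/F)$ for all tuples $\bu$ from $\exp X_1$. We look for an extension of $f$ to $X_1$ and $F\cup\exp X_1$ satisfying the two displayed conditions. Such an extension preserves $\delta$, so its domain and range are strong by Lemma \ref{l:str}(2) and (3).

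By saturation, it suffices to meet finitely many requirements. The vectors involved lie in $X+\bZ\bz$ for some $\bz\in X_1^n$ that is $\bQ$-linearly independent modulo $X$. Put $L=L(\bz/X)$. Transport by $f$ the conditions $\kappa\cdot\bz=v$ and $\kappa\cdot\bz-v\in L_0$, with $v\in X$, that are true of $\bz$. They define a coset $L'$ of $L$, as one sees by extending a basis of $N_1$ to a basis of $N_2$. Each such condition that is false of $\bz$ defines, after transport, an empty or proper affine subspace of $L'$. We must find $\bz'\in L'$, outside finitely many of these subspaces, such that $\exp\bz'$ realizes $p=f(\tp_\N(\exp\bz/F))$.

Let $Y$ be the $\R$-locus over $F'$ of a realization of $p$. By Lemma \ref{l:open}, a non-empty open subset $O$ of $Y$ consists of realizations of $p$. Let $C_1$ consist of $F'$ and real parameters for $L$. Choose $q\in O$ with $\rk_\cS(q/C_1)=\dim Y$. By Lemmas \ref{l:lin} and \ref{l:ec}, it remains to show that $T_qY+L=V^n$.

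Let $\bw$ be a bounded logarithm of $q$, and let $\pi:V^n\to V^n/L$ be the projection. Put
\[C=\dcl_\cS(C_1,\pi\bw),\qquad t=\rk_\cS(\bw/C).\]
The rank of $\pi$ on $T_qY$ is $\rk_\cS(\pi\bw/C_1)=\dim Y-t$. Let $M$ be an integer $k\times n$ matrix whose rows form a basis of $\{\bm\in\bQ^n\mid\bm\cdot\bw\in V(C)\}$. Since $\pi\bw$, $M\bw$, and $Mq$ are defined over $C$, we have
\[\rk_\R(\bw/C)\leq\dim L-\dim ML,\qquad\rk_\R(q/C)\leq\dim Y-\rk_\R(Mq/F').\]
Since $q$ realizes $p$ and $\X$ is strong,
\[\dim ML+\rk_\R(Mq/F')=\delta(M\bz/\X)+gk\geq gk.\]
Theorem \ref{thm:ax} now gives
\[g(n-k)+t\leq\rk_\R(\bw,q/C)\leq\dim L+\dim Y-gk.\]
Thus $\dim Y-t\geq gn-\dim L$, and $\pi$ maps $T_qY$ onto $V^n/L$.
\end{proof}

\begin{proposition}\label{p:bf}
The set $\F$ is a back-and-forth system. Hence its members are $\N^+$-elementary.
\end{proposition}
\begin{proof}
Let $f:\X\to\X'$ belong to $\F$, and let $a\in R\setminus\dcl_\R(F\cup E)$. Suppose first that $(X,F\cup\{a\})$ is strong. By Lemma \ref{l:open}, the realizations of $f(\tp_\N(a/F))$ include an interval. Send $a$ to a point of this interval that is generic over $\X'$, and apply Lemma \ref{l:gen}.

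Otherwise, $\delta(\bx/X,F\cup\{a\})<0$ for some $\bx$. Then $\delta(\bx/\X)=0$ and $a\in\dcl_\R(F\cup E\cup\exp\bx)$. So we can add $\bx$ by Lemma \ref{l:pre}, and then add $a$.

Finally, let $y\in V$. By the above we may assume that the coordinates of $\exp y$ lie in $F$. Then $\delta(y/\X)\leq0$, so $\delta(y/\X)=0$, and Lemma \ref{l:pre} applies. The back step is symmetric.
\end{proof}

\section{Tameness}\label{s:tame}

\begin{theorem}\label{thm:tame}
Assume \eqref{SP}. Every open subset of $\bR^n$ definable in $\N^+$ is definable in $\N$. If $\N$ is NIP, then so is $\N^+$.
\end{theorem}

\subsection{Open sets}

We follow the argument of Boxall and Hieronymi \cite{BH12}. Let $O\se R^n$ be open and $\N^+$-definable over a small strong pair $\X=(X,F)$, with $X$ a $K$-subspace. By Lemma \ref{l:gen} and Proposition \ref{p:bf}, two tuples generic over $\X$ with the same $\N$-type over $F$ have the same $\N^+$-type over $\X$.

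Let $\ba\in O$, and let $\ba'$ have the same $\N$-type over $F$. Choose an open box $B_{\bb}$ with $\ba\in B_{\bb}\se O$ whose tuple $\bb$ of endpoints is generic over $\X$. Take $\bb'$ such that $\ba'\bb'$ and $\ba\bb$ have the same $\N$-type over $F$. By Lemmas \ref{l:open} and \ref{l:gen}, there is a generic $\bb''$ realizing $\tp_\N(\bb/F)$, so close to $\bb'$ that $\ba'\in B_{\bb''}$. Then $B_{\bb''}\se O$, and so $\ba'\in O$.

Thus $O$ is a union of $\N$-types over $F$. By compactness, it is $\N$-definable. The statement for the standard model follows by transfer.

\subsection{Dependence}

Call a $\bQ$-subspace $X\se V$ strong if the least pair containing it is strong, and write $\delta(-/X)$ accordingly. Every subspace lies in a least strong subspace, its \emph{hull}. For finite-dimensional $X$, take $X_1\supseteq X$ finite-dimensional with minimal $\delta$, and of least dimension among these. Then $X_1$ is strong. If $X_2\supseteq X$ is strong, then $\delta(X_1/X_1\cap X_2)\geq\delta(X_1/X_2)\geq0$, which forces $X_1\se X_2$. For general $X$, take a directed union. Hulls of countable sets are countable.

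Suppose $\N$ is NIP and $\N^+$ is not. There is a definable surjection $V\to R$, so we need only consider variables in $V$. Take an $\N^+$-indiscernible sequence $(\ba_i)_{i<\omega_1}$, a tuple $\bb$, and a formula such that $\phi(\ba_i,\bb)$ holds exactly for even $i$. Let $X$ be the hull of the whole sequence, and $X_{<\alpha}$ the hull of $(\ba_i)_{i<\alpha}$. Enlarge $\bb$ so that $X+\bQ\bb$ is strong.

Choose $\alpha<\omega_1$ such that each dimension occurring in $\delta(\bb/X)$ is already attained over $X_{<\alpha}$. If $X'$ is strong and $X_{<\alpha}\se X'\se X$, then Lemma \ref{l:str}(1) gives
\[\delta(\by\bb/X')\geq\delta(\by\bb/X)\geq\delta(\bb/X)=\delta(\bb/X')\]
for all $\by$. So $X'+\bQ\bb$ is strong, and so is its $K$-span.

For $i\geq\alpha$, let $\bh_i$ enumerate the $K$-span of the hull of $X_{<\alpha}\cup\ba_i$, beginning with $\ba_i$. Hulls are invariant under automorphisms. By Ramsey's theorem and homogeneity, we may therefore choose the enumerations so that $(\bh_i)_{i\geq\alpha}$ is indiscernible.

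The theory of a vector space with a subspace is stable, and $\N$ is NIP. Hence both the linear type of $\bh_i\bb$ and the $\N$-type of $\exp\bh_i$ over $\exp(K\bb)$ are eventually constant. For large $i$ and $j$, the map $\bh_i\bb\mapsto\bh_j\bb$ thus induces a member of $\F$. By Proposition \ref{p:bf}, the truth value of $\phi(\ba_i,\bb)$ is eventually constant. This contradiction finishes the proof of Theorem \ref{thm:tame}.

\section{Models}\label{s:mod}

\subsection{Linear vector fields}

Let $\N=(\R,E)$ be a base such that all circle exponents of $\R$ are rational. Take $A=\bS$, $V=L_0=\bR$, and $\exp t=e^{it}$. Let $C_0=\dcl_\cS(E)\se\bR$, a countable field. The next argument adapts that of \cite[Theorem 1.3]{BKW10}. The new point is that it can be run over the nonstandard integers.

\begin{proposition}\label{p:lin}
If $K\se\bR$ is finitely generated and linearly disjoint from $C_0$ over $\bQ$, then \eqref{SP} holds.
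\end{proposition}
\begin{proof}
In the monster model, put $C=\dcl_\cS(Z\cup E)$. Then $K$ is linearly disjoint from $C$. Indeed, suppose that $\bQ$-linearly independent elements of $K$ satisfy a non-trivial linear relation whose coefficients are $\cS$-definable functions of a tuple from $Z\cup E$. By transfer, the tuple can be chosen standard, and then the coefficients lie in $C_0$.

Given $\bx$, choose a basis $\bc\by$ of $\bQ\bx$ such that $\bc$ is a basis of $\bQ\bx\cap C$. Linear disjointness gives $\ld_K(\bc)=|\bc|$. Also $\rk_\R(\by/C)\leq\ld_K(\by/C)+\trd K$. By Lemma \ref{l:rigid} and Theorem \ref{thm:ax},
\begin{align*}
\delta(\bx)&\geq\ld_K(\by/C)+\rk_\R(\exp\by/C)-|\by|\\
&\geq\rk_\R(\by,\exp\by/C)-|\by|-\trd K\geq-\trd K.\qedhere
\end{align*}
\end{proof}

If $\omega$ is algebraically independent over $C_0$, then $K=\bQ(\omega)$ is linearly disjoint from $C_0$, and $\N^+$ defines $H_\nu$ for every tuple $\nu$ from $K$. So Theorem \ref{thm:tame} gives Theorem \ref{thm:lin}(1). Together with Fact \ref{f:qe} and Lemma \ref{l:ex}, it also gives Theorem \ref{thm:mix}.

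\begin{proof}[Proof of Theorem \ref{thm:lin}(2)]
Put $C_0=\dcl_\cS(\emptyset)$. After projecting, we may assume $m=1$. With $\Lambda=2\pi(\bZ+\omega\bZ)$, we have
\[(e^{is},e^{it})\in H_\omega\iff t-\omega s\in\Lambda.\]

Suppose $\R$ defines an arc of the sine. Then $(\R,H_\omega)$ defines the part of $\Lambda$ near $0$. So it defines the set of $a$ such that $at\in\Lambda$ for all sufficiently small $t\in\Lambda$. The dense group $\Lambda$ is generated by its small elements and $\omega$ is transcendental, so this set is $\bZ$. Its complement is a new open set.

Suppose $\R$ defines no arc of the sine. The circle exponents arising from one formula form a $\emptyset$-definable set, since the arcs in question are characterized by having constant tangent direction. If this set contained an interval, then $\R$ would define $(u,a)\mapsto u^a$ for $u$ near $1$ and $a$ in a subinterval. Fixing $u\neq1$ would give an arc of the sine. Hence every circle exponent lies in $C_0$, and $\omega$ is not one of them.

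Let $\alpha\in C_0$ be an irrational circle exponent. As $\omega$ is transcendental over $C_0$, we have $\Lambda\cap\alpha^{-1}\Lambda=0$. So for $u,v$ near $1$, both $(u,v)$ and $(u^\alpha,v^\alpha)$ lie in $H_\omega$ exactly when $v=u^\omega$. Thus $(\R,H_\omega)$ defines a closed arc of this curve, and $\R$ does not.
\end{proof}

\subsection{Integrable systems}

We use the notation of Theorem \ref{thm:int}. Let $k_0\se\bR$ be a finitely generated field of definition for $\A\to S$ and $\xi$, and put $c=\dim S+2g^2$. Call a subset of $S(\bR)$ \emph{negligible} if it is a countable union of subanalytic sets of dimension less than $\dim S$. The use of Baire category below follows Kirby and Zilber \cite{KZ06}.

\begin{lemma}\label{l:unif}
Let $(Y_b)_{b\in S(\bR)}$ be a semialgebraic family of sets $Y_b\se A_b^n$ of dimension less than $(g-1)n-c$. For every $b$ outside a negligible set, $Y_b\cap T_b^n$ is covered by finitely many sets $\{\bh\mid\bm\cdot\bh=0\}$ with $\bm\in\bZ^n\setminus\{0\}$.
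\end{lemma}
\begin{proof}
It suffices to work over a small closed box $I$ in a Nash chart of $S(\bR)$. Over $I$, trivialize the Lie algebra, and choose an analytic matrix $\Omega_1(b)$ whose columns are a basis of the period lattice of $A_b$. Let $\Sigma$ be the set of $(\bk,b,\bx)\in\bR^{gn}\times I\times\bR^{gn}$ such that $\exp\bx\in Y_b$ and, for $j=1,\dots,n$,
\[x_j\in\Omega_1(b)[0,1]^g,\qquad x_j+\Omega_1(b)k_j\in\bR\xi_b.\]
Every point of $Y_b\cap T_b^n$ comes from a point of $\Sigma$ with $\bk$ integral.

The set $\Sigma$ is definable in $\bR_{\mathrm{an}}$. Decompose it into finitely many analytic cells \cite{DM94}, with the coordinates in the displayed order. Call a cell \emph{wide} if its non-empty fibers over $\bk$ project to open sets of values of $b$. The values of $b$ that occur in the other cells with integral $\bk$ form a negligible set.

Let $W$ be wide. Through each of its points passes an analytic section $b\mapsto(\bk,b,\bx(b))$ of $W$ with $\bk$ constant. Extend it holomorphically, and put $\bh=\exp\bx$. Each $x_j$ has the form $t_j\xi-\Omega_1k_j$ for a scalar function $t_j$. Also, $\bh$ lies in the Zariski closure of the family $Y$. Therefore
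\[\trd_\bC\,\bC(S)(\Omega,\bx,\bh)\leq\dim S+2g^2+n+\max_b\dim Y_b<gn.\]
By Fact \ref{f:gao}, $\bm\cdot\bh=0$ for some non-zero $\bm\in\bZ^n$.

Thus $W$ is covered by the countably many closed analytic subsets $\{\bm\cdot\exp\bx=0\}$. By the Baire category theorem, one of them has interior. As $W$ is a connected analytic manifold, that subset is all of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Discard the points that are not generic in $S$ over $k_0$. Discard also the exceptional sets of Lemma \ref{l:unif} for the countably many families defined over $k_0$. We have removed a negligible set, which is null, and is countable if $\dim S=1$.

Let $b$ be a remaining point with $T_b$ dense in $A_b$. Then $\A_b$ has endomorphism ring $\bZ$ over $\bC$, so $A=A_b$ is rigid by Lemma \ref{l:rigid}. Let $\N=\R$ be $\Rb$ with constants for $k_0(b)$, and take $K=\bQ$ and $L_0=\bR\xi_b$. The predimension becomes
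\[\delta(\bx)=\rk(\exp\bx)-(g-1)\dim_\bQ(\bQ\bx\cap L_0),\]
which is a predimension of green points.

We claim that $\delta\geq-c$. It suffices to consider $\bQ$-linearly independent $\bx\in L_0^n$ in the monster model. If $\rk(\exp\bx)<(g-1)n-c$, then $\exp\bx$ lies in the fiber $Y_b$ of a family over $k_0$ as in Lemma \ref{l:unif}. For this fixed $b$, the conclusion of that lemma is a first-order statement. So $\exp(\bm\cdot\bx)=0$ for some non-zero $\bm\in\bZ^n$. But $\exp$ is injective on $L_0$, because $T_b$ is dense and $g\geq2$. This contradicts independence.

Thus \eqref{SP} holds, and Theorem \ref{thm:tame} applies to $\N^+$, which defines $T_b$.
\end{proof}

Consider the ellipsoid $\sum_{j=1}^3x_j^2/a_j=1$ with $0<a_1<a_2<a_3$. The tangent lines of a geodesic touch a fixed confocal quadric $\sum_jx_j^2/(a_j-b)=1$, possibly degenerate. We call $b$ the \emph{parameter} of the geodesic.

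\begin{corollary}\label{cor:ell}
For all but countably many $b$, and every non-closed geodesic $\gamma\se\bR^3$ with parameter $b$, the structure $(\Rb,\gamma)$ is NIP and its definable open sets are semialgebraic.
\end{corollary}
\begin{proof}
Let $\A_b$ be the Jacobian of the curve $y^2=u(u-a_1)(u-a_2)(u-a_3)(b-u)$, for $b\notin\{0,a_1,a_2,a_3\}$. The monodromy of this family is Zariski dense in $\mathrm{Sp}_4$ \cite[Theorem 10.1.16]{KS99}. So it is non-isotrivial, with geometric generic endomorphism ring $\bZ$. Let $\xi$ be the invariant vector field on which $du/y$ and $u\,du/y$ take the values $1$ and $0$.

We use Jacobi's integration of the geodesic flow; see \cite{Kn80}. The geodesic $\gamma$ is the projection of a trajectory on a semialgebraic invariant torus $\Theta$. Elliptic coordinates and the Abel map give, after a translation, a finite semialgebraic covering $\Theta\to A_b$ that maps trajectories onto cosets of $T_b$. As $\gamma$ is not closed, $T_b$ is dense.

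Multiplication by a suitable positive integer on $A_b$ lifts to a semialgebraic covering $A_b\to\Theta$, which maps cosets of $T_b$ onto trajectories. Hence $\gamma$ is definable in $(\Rb,T_b)$, and Theorem \ref{thm:int} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax72} J. Ax, \emph{Some topics in differential algebraic geometry I: Analytic subgroups of algebraic groups}, Amer. J. Math. 94 (1972).

\bibitem{BKW10} M. Bays, J. Kirby, and A. J. Wilkie, \emph{A Schanuel property for exponentially transcendental powers}, Bull. Lond. Math. Soc. 42 (2010).

\bibitem{Bi97} R. Bianconi, \emph{Nondefinability results for expansions of the field of real numbers by the exponential function and by the restricted sine function}, J. Symbolic Logic 62 (1997).

\bibitem{BH12} G. Boxall and P. Hieronymi, \emph{Expansions which introduce no new open sets}, J. Symbolic Logic 77 (2012).

\bibitem{CZ14} J. D. Caycedo and B. Zilber, \emph{Green points in the complex numbers}, preprint, 2014.

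\bibitem{Dr98} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{DM94} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994).

\bibitem{Gab96} A. Gabrielov, \emph{Complements of subanalytic sets and existential formulas for analytic functions}, Invent. Math. 125 (1996).

\bibitem{Ga21} F. Gallinaro, \emph{Solving systems of equations of raising-to-powers type}, preprint, 2021.

\bibitem{Gao17} Z. Gao, \emph{A special point problem of Andr\'e--Pink--Zannier in the universal family of abelian varieties}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 17 (2017).

\bibitem{Gao20} Z. Gao, \emph{Mixed Ax--Schanuel for the universal abelian varieties and some applications}, Compos. Math. 156 (2020).

\bibitem{KS99} N. M. Katz and P. Sarnak, \emph{Random matrices, Frobenius eigenvalues, and monodromy}, American Mathematical Society, 1999.

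\bibitem{KZ06} J. Kirby and B. Zilber, \emph{The uniform Schanuel conjecture over the real numbers}, Bull. Lond. Math. Soc. 38 (2006).

\bibitem{Kn80} H. Kn\"orrer, \emph{Geodesics on the ellipsoid}, Invent. Math. 59 (1980).

\bibitem{Mi05} C. Miller, \emph{Tameness in expansions of the real field}, Logic Colloquium '01, Lect. Notes Log. 20, 2005.

\bibitem{Mi11} C. Miller, \emph{Expansions of o-minimal structures on the real field by trajectories of linear vector fields}, Proc. Amer. Math. Soc. 139 (2011).

\bibitem{Po01} B. Poizat, \emph{L'\'egalit\'e au cube}, J. Symbolic Logic 66 (2001).

\bibitem{Sp99} P. Speissegger, \emph{The Pfaffian closure of an o-minimal structure}, J. Reine Angew. Math. 508 (1999).

\bibitem{Wi96} A. J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. 9 (1996).

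\bibitem{Zh25} Y. Zhang, \emph{Green points in the reals}, arXiv:2501.01176.

\bibitem{Zh26} Y. Zhang, \emph{Raising to powers on the unit circle}, arXiv:2608.08655.

\bibitem{Zi03} B. Zilber, \emph{Raising to powers in algebraically closed fields}, J. Math. Log. 3 (2003).

\end{thebibliography}

\end{document}
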